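\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Gh}{\widehat{\Gamma}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\Res}{Res}

\title{Integrality of Stokes matrices and the Gamma class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Dubrovin's conjecture of 1998, taken without the Fano
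condition, implies Gamma conjecture II at the level of $K$-theory. To a
variety $X$ with convergent semisimple quantum cohomology and algebraic
$K$-classes we attach a rational variety whose Stokes matrix is integral
exactly when the reflection vectors of $X$ lie in the Gamma lattice.
Integrality can be weakened to the requirement that a certain monodromy
group be real and discrete. We also disprove the conjecture of Milanov and
Xia that exceptional objects always give reflection vectors.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Dubrovin's conjecture and its refinement}

Let $X$ be a smooth complex projective variety with semisimple quantum
cohomology. Its quantum connection has two pieces of monodromy data, a
Stokes matrix and a central connection matrix. Dubrovin \cite{Du}
conjectured that the first is the Gram matrix of a full exceptional
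collection in $D^b(X)$. About the second he predicted only that it is given
by the Chern characters of the collection, up to an unspecified operator.
He assumed $X$ to be Fano, and Bayer \cite{Ba} proposed to drop this
assumption. Later Galkin--Golyshev--Iritani \cite{GGI} and
Cotti--Dubrovin--Guzzetti \cite{CDG} conjectured that the missing operator
is given by the Gamma class of \cite{Ir09,KKP}. This is Gamma conjecture II,
or the refined Dubrovin conjecture. It has been checked for particular
families, among them Grassmannians \cite{GGI,CDG} and toric Fano manifolds
\cite{FZ}; see \cite{HKLS} for a recent approach through Gamma conjecture I.
Cruz Morales and Milanov \cite{CM} restated it in terms of the reflection
vectors of the second structure connection.

The refinement looks independent of the original conjecture. Multiplication
by the exponential of a class of odd complex degree preserves the Euler
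pairing. Hence the numbers $\zeta(3),\zeta(5),\dots$ in the Gamma class
could be replaced by any others without changing the Gram matrix. The
purpose of this paper is to show that these numbers are nevertheless
determined, once Dubrovin's prediction about Stokes matrices is made for all
varieties. We also answer the question, discussed in \cite{CM}, of whether
every full exceptional collection consists of reflection vectors.

\subsection{Quantum differential equations}

Semisimplicity forces all cohomology to be of type $(p,p)$ (see \cite{HMT}),
and we consider only such varieties. Put $D=\dim X$. Let
$\phi_1=1,\dots,\phi_N$ be a homogeneous basis of $H^*(X)=H^*(X,\CC)$ and
let $\bullet$ be the quantum product at $t=\sum t_i\phi_i$. We write $t''$
for the component of $t$ in $H^2$ and $t'$ for its component in $H^{\ge4}$.
Given an integral ample class $\omega$, we weight curves of class $d$ by
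$x^{\omega\cdot d}$. The structure constants become series in the monomials
$x^{\omega\cdot d}e^{t''\cdot d}(t')^m$. The quantum cohomology is called
{\em convergent} if these series converge absolutely near $(x,t)=(0,0)$.
This does not depend on $\omega$, and by homogeneity it implies convergence
near every point $(0,t)$. We denote by $M_X$ the interior of the set of
absolute convergence for $x=1$. It is connected, and it contains
$t+\omega\log x$ when $x\neq0$ is small. The quantum cohomology is
{\em semisimple} if it is so at a general point of $M_X$.

Let $E$ be the Euler vector field, let $\rho=c_1(X)\cup$, and let $\theta$
act on $H^{2k}(X)$ by $\frac D2-k$. The quantum differential equations are
\begin{equation}\label{qde}
z\partial_{t_i}J=-\phi_i\bullet J,\qquad
z\partial_zJ=(z^{-1}E\bullet{}+\theta)J .
\end{equation}
Our $z$ is that of \cite{GGI,Ir23}, and it is $-z$ in \cite{CM}. There is a
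fundamental solution $L(t,z)z^\theta z^\rho$, where
\[
(L\phi_i,\phi_j)=(\phi_i,\phi_j)+\sum_{d,l}\frac{x^{\omega\cdot d}}{l!}
\Big\langle\frac{\phi_i}{-z-\psi},\phi_j,t,\dots,t\Big\rangle_{0,l+2,d}.
\]
We write $L(x,t,z)$ for this series and $L(t,z)$ for its value at $x=1$,
which converges on $M_X$. It satisfies $L(-z)^TL(z)=1$, where ${}^T$ is the
adjoint for the Poincar\'e pairing, and
$L(t+\omega\log x,z)=L(x,t,z)x^{-\omega/z}$.

Let $K(X)$ be the topological $K^0$-group modulo torsion. The Euler form
$\chi$ on $K(X)$ is unimodular by Poincar\'e duality in $K$-theory. For
$a\in K(X)_\CC$ put
\[
J_a(t,z)=(2\pi)^{-D/2}L(t,z)z^\theta z^\rho\,\big(\Gh_X\cup\Ch(a)\big).
\]
Here $\Ch=\sum_k(2\pi\ii)^k\operatorname{ch}_k$, and $\Gh_X$ is the product
of $\Gamma(1+\delta)$ over the Chern roots $\delta$ of $TX$. Every solution
of \eqref{qde} is $J_a$ for a unique $a$, so at this stage the Gamma class
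is only a choice of coordinates.

\subsection{Reflection vectors}

Suppose that the quantum cohomology is convergent and semisimple. Choose
$t\in M_X$ at which the eigenvalues $u_1,\dots,u_N$ of $E\bullet$ are
distinct. A phase $\alpha\in\RR$ is {\em admissible} if $e^{\ii\alpha}$ is
not parallel to any $u_i-u_j$ with $i\ne j$. For such $\alpha$ there are
vectors $b_i\in K(X)_\CC$, unique up to sign, such that
$e^{u_i/z}J_{b_i}$ tends to an eigenvector of $E\bullet$ of square $1$ as
$z\to0$ with $|\arg z-\alpha|\le\frac\pi2$. We call $(b_1,\dots,b_N)$ a
{\em Stokes basis}. Put
\[
(a|b)=\chi(a,b)+\chi(b,a),\qquad s_b(a)=a-(a|b)b .
\]
We will use the following known facts (see \cite[Sections 2 and 4]{GGI} and
\cite[Theorem 1.4.1]{CM}).
\begin{enumerate}
\item[(R1)] In a suitable order the matrix $\chi(b_i,b_j)$ is upper
triangular with ones on the diagonal. It is the {\em Stokes matrix}, denoted
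by $V_+^{-1}$ in \cite{CM}.
\item[(R2)] The class $(2\pi)^{(1-D)/2}\Gh_X\Ch(b_i)$ is the reflection
vector of the second structure connection attached to the ray
$u_i+e^{\ii\alpha}\RR_{\ge0}$. We identify it with $b_i$. The monodromy of
the simple loop along this ray is $s_{b_i}$. Thus the monodromy group $W_X$
is generated by the $s_{b_i}$, and the set $\R_X$ of all reflection vectors
is the union of the orbits $W_Xb_i$.
\item[(R3)] A change of $(t,\alpha)$ changes the Stokes basis by mutations,
permutations and signs. Therefore $W_X$ and $\R_X$ do not depend on
$(t,\alpha)$, and neither does the integrality or the reality of the Stokes
matrix. Translating $t$ by $2\pi\ii H^2(X,\ZZ)$ shows that $\R_X$ is stable
under tensoring with line bundles.
\end{enumerate}
By the product formula \cite{Be}, the equations \eqref{qde} for
$X_1\times X_2$ along $M_{X_1}\times M_{X_2}$ are the tensor product of
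those for the factors. The monodromy data of a product will be computed on
this locus. The exterior product of two Stokes bases is then a Stokes basis,
because the Euler flow lets us take the same phase on both factors.

\begin{definition}
We say that $X$ is {\em $\Gamma$-integral} if $\R_X\subset K(X)$.
\end{definition}

Equivalently, some Stokes basis lies in $K(X)$. By (R1) it is then a
$\ZZ$-basis. This is Gamma conjecture II at the level of $K$-theory. The
full conjecture asks in addition that this basis consist of the classes of a
full exceptional collection (see \cite[Theorem 1.4.2]{CM}).

\subsection{Main results}

Suppose that $K(X)$ is spanned by classes of algebraic vector bundles, as it
is whenever $D^b(X)$ has a full exceptional collection. Then there is a
closed embedding $\iota:X\to G$ of codimension at least $2$ into a product
of Grassmannians such that $\iota^*:K(G)\to K(X)$ is surjective (see Lemma
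\ref{le:grass}). Let $Y$ be the blowup of $G$ along $X$. It is a rational
variety. Let $S$ be the blowup of $\PP^2$ at a point.

\begin{theorem}\label{thm:main}
Suppose that the quantum cohomology of $X$ is convergent and semisimple and
that $K(X)$ is spanned by algebraic classes. Then the quantum cohomology of
$Y$ is convergent and semisimple, and the following are equivalent.
\begin{enumerate}
\item[a)] $X$ is $\Gamma$-integral.
\item[b)] The Stokes matrix of $Y$ has integer entries.
\item[c)] The Stokes matrix of $Y$ is real and the monodromy group
$W_{Y\times S}$ is discrete.
\end{enumerate}
\end{theorem}

Conditions b) and c) involve neither the Gamma class nor the central
connection matrix. They depend only on the quantum connection near $z=0$.

\begin{corollary}\label{cor:main}
Assume Dubrovin's conjecture in the following form: every smooth projective
variety with convergent semisimple quantum cohomology has a full exceptional
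collection whose Gram matrix is a Stokes matrix. Then every such variety $X$
is $\Gamma$-integral. Moreover, if $(E_1,\dots,E_N)$ is that collection and
$(b_1,\dots,b_N)$ is the Stokes basis, then $b_i=h[E_i]$ for an automorphism
$h$ of the lattice $(K(X),\chi)$.
\end{corollary}

In other words, the operator left open in \cite{Du} has to be given by the
Gamma class, up to an integral isometry. We do not prove that Stokes
matrices are always integral, and we do not prove that one can take $h=1$.
The variety $Y$ is usually not Fano, so Bayer's form of the conjecture is
needed even when $X$ is Fano.

Milanov and Xia \cite[Conjecture 1.6]{MX} proposed a stronger link between
$D^b(X)$ and $\R_X$: every exceptional object should give a reflection
vector, and every full exceptional collection should generate $\R_X$. Our
second result shows that this is too much to ask.

\begin{theorem}\label{thm:mx}
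There are a $\PP^1$-bundle $X$ over $\PP^1\times\PP^1$ with convergent
semisimple quantum cohomology and a smooth rational curve $C\subset X$ with
the following property. Each of the sheaves $\O_X$ and $\mathcal I_C$
belongs to a full exceptional collection, but their classes are not both
reflection vectors. In particular, Conjecture 1.6 of \cite{MX} is false.
\end{theorem}

Let us say a few words about the proofs and about earlier work. The idea of
Theorem \ref{thm:main} is that a block of the Stokes matrix of $Y$ records
the Euler pairings of the Stokes basis of $X$ with all of $K(X)$. To compute
this block we start from Iritani's formal decomposition of the quantum
connection of a blowup \cite{Ir23}. Iritani conjectured that its sectorial
lift is given by Orlov's decomposition, proved this for weak Fano toric
blowups \cite{Ir20}, and proposed to study it by a Riemann--Hilbert problem
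\cite[Section 3.3]{IrICM}. For blowups at a point, the reflection vectors
supported on the exceptional divisor were found in \cite{MX}. Shen and
Shoemaker \cite{SS} matched asymptotic classes with Orlov's decomposition
when only contracted curves are counted, and our use of Meijer's function in
Section \ref{sec:mb} follows them. Section \ref{sec:blowup} contains the
version of these statements that we need as a tool. The passage from c) to
a) adapts the classical crystallographic restriction. Theorem \ref{thm:mx}
is proved by reduction modulo $2$. The use of a twist functor to leave a
mutation orbit comes from work on the Bondal--Polishchuk conjecture by
Chang--Haiden--Schroll \cite{CHS} and, for threefolds, by Nordskova.

\section{Monodromy data of a blowup}\label{sec:blowup}

In this section $\iota:X\to G$ is any closed embedding of codimension
$r\ge2$ between smooth projective varieties with convergent semisimple
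quantum cohomology. We assume that $\iota^*:H^*(G)\to H^*(X)$ is surjective,
so that $\iota_*$ is injective. Put $n=\dim G$. Let $\N$ be the normal
bundle and let $\varphi:Y\to G$ be the blowup. Let $F=\PP(\N)$ be the
exceptional divisor, with inclusion $\kappa:F\to Y$, projection
$\pi:F\to X$, and normal bundle $\O(-1)$.

\subsection{The formal decomposition}

Fix an integral ample class $\omega$ on $G$ and use the same letter for its
pullbacks. We weight curves on $G$, $X$ and $Y$ by $x^{\omega\cdot d}$. On
$Y$ the class $\omega$ is not ample, but $c_1(Y)+k\omega$ is ample for large
$k$. Hence, by the dimension constraint, the structure constants of $Y$ are
still power series in $x$ and $t$. Put
\[
H=H^*(Y),\qquad H'=H^*(G)\oplus\bigoplus_{j=0}^{r-2}H^*(X).
\]
The summands of $H'$ are labelled by $G$ and by $j$. For $0\le j\le r-2$
define
\[
\log\zeta_j=-\frac{\pi\ii(2j+1)}{r-1},\qquad v_j=(r-1)\zeta_j,\qquad v_G=0 .
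\]
A superscript ${}^\circ$ denotes the value at $x=0$, $t=0$.

\begin{theorem}[Iritani]\label{thm:ir}
There are a formal map $\sigma\in H'[\![x,t]\!]$, where $t\in H$, and an
invertible series $\widehat A\in\operatorname{Hom}(H,H')[\![x,t,z]\!]$ with
the following properties.
\begin{enumerate}
\item[a)] The matrix $\partial\sigma/\partial t$ is invertible. The map
$\widehat A$ identifies the quantum connection of $Y$, in the variables
$x,t,z$, with the pullback by $\sigma$ of the direct sum of the quantum
connections on $H'$. Moreover, $\widehat A(-z)^T\widehat A(z)=1$.
\item[b)] We have $\sigma_G^\circ\in H^{\ge4}(G)$ and
$\sigma_j^\circ\in v_j-(\log\zeta_j)\,c_1(\N)+H^{\ge4}(X)$.
\item[c)] There are constants $c_j\ne0$ such that
\[
z^{-\theta}\widehat A_G^\circ\varphi^*z^\theta=1+O(z),\qquad
z^{-\theta}\widehat A_j^\circ\varphi^*z^\theta
=c_jz^{r/2}\big(\iota^*+O(z)\big).
\]
\end{enumerate}
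\end{theorem}

This is \cite[Theorems 1.1 and 5.18]{Ir23} (see also \cite{Ir26}) with the
variable $\mathfrak q$ set equal to $1$, which is allowed because all the
series there are homogeneous. In the notation of \cite{Ir23} we have
$\zeta_j=-\lambda_j$ and $-(\log\zeta_j)c_1(\N)=h_{Z,j}$. Part c) is the
expansion in $\mathfrak q^{-1/(r-1)}$ given there, rewritten by homogeneity
as an expansion in $z$.

\subsection{The sectorial decomposition}

We need two estimates. Throughout, $C$ denotes a positive constant that may
change from line to line.

\begin{lemma}\label{le:conv}
Let $V$ be a smooth projective variety and let $\omega$ be an integral nef
class such that $c_1(V)+k\omega$ is ample for some $k$. Suppose that the
structure constants, with weights $x^{\omega\cdot d}$, have convergent
Taylor series at a point $(0,t_0)$ with $t_0\in H^2(V)$. Then they converge
absolutely near that point, and the quantum cohomology of $V$ is convergent.
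\end{lemma}

\begin{proof}
The coefficient of $x^l(t')^m$ is a sum $\sum_dN_{d,m}e^{t''\cdot d}$ over
classes with $\omega\cdot d=l$. The dimension constraint gives
$c_1(V)\cdot d\le C(|m|+1)$. So this sum is a Laurent polynomial of degree
at most $C(l+|m|+1)$. By Cauchy's inequality it is bounded by $C^{l+|m|+1}$
on a fixed ball. A Laurent polynomial of degree $e$ which is bounded by $1$
on a fixed ball has coefficients at most $C^{e}$. Therefore
$|N_{d,m}|\le C^{l+|m|+1}$, and the first claim follows. For the second,
replace $\omega$ by an ample class $\omega'$ with $\omega'-\omega$ nef.
\end{proof}

Let $L'(x,\sigma,z)$ be the direct sum of the fundamental solutions on $H'$,
and let $L$ be the fundamental solution of $Y$. Note that
$L'(0,\sigma,z)=e^{-\sigma/z}$. Put
\[
P(x,t,z)=L(x,t,z)\,L^\circ(z)^{-1},\qquad
P'(x,\sigma,z)=L'(x,\sigma,z)\,e^{\sigma^\circ/z}.
\]
The operator $L^\circ$ counts only curves contracted by $\varphi$, so it is
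$H^*(G)$-linear. Hence
\begin{equation}\label{P-ode}
z\partial_{t_i}P=-\phi_i\bullet P,\qquad
zx\partial_xP=P\omega-\omega\bullet P,\qquad P^\circ=1,
\end{equation}
and $P'$ satisfies the analogous equations. At $x=0$ the operator
$\omega\bullet$ is the nilpotent operator $\omega\cup$. Solving
\eqref{P-ode} recursively, we see that the Taylor coefficients of $P$ and
$P'$ are polynomials in $z^{-1}$.

\begin{lemma}\label{le:growth}
For every $\varepsilon>0$ there is a neighbourhood of $(0,\sigma^\circ)$ on
which $\|(P')^{\pm1}\|\le C|z|^{-C}e^{\varepsilon/|z|}$ for $0<|z|\le1$.
\end{lemma}

\begin{proof}
Write $P'=Ue^{-(\sigma-\sigma^\circ)/z}$. Since $U(z)^{-1}=U(-z)^T$, it is
enough to estimate $U$. It solves the second equation in \eqref{P-ode} with
$U|_{x=0}=1$, and $\omega\bullet=\omega+O(x)$. For $l\ge1$ the inverse of
$l+z^{-1}\ad\omega$ has norm at most $C|z|^{-2n}$. So the coefficient of
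$x^l$ in $U$ has norm at most $(C|z|^{-2n-1})^l$, and $\|U\|\le2$ for
$|x|\le C^{-1}|z|^{2n+1}$.

For larger $x$ put $\nu=1/(n+1)$ and
$\widetilde U=x^{-\nu\theta}Ux^{\nu\theta}$. After this conjugation both
$\omega\cup$ and $\omega\bullet$ are $O(|x|^\nu)$, so that
$\|x\partial_x\widetilde U\|\le C(1+|x|^\nu/|z|)\|\widetilde U\|$.
Integrating along a radius from the circle $|x|=C^{-1}|z|^{2n+1}$ gives
$\|U\|\le C|z|^{-C}\exp(C|x|^\nu/|z|)$.
\end{proof}

Call a phase $\alpha$ {\em general} if $e^{\ii\alpha}$ is not parallel to a
difference of two of the numbers $v_G,v_0,\dots,v_{r-2}$. For such $\alpha$
let $\Sigma_+$ and $\Sigma_-$ be sectors of opening slightly more than
$\pi$, bisected by the directions $\alpha$ and $\alpha+\pi$. Put
$K'=K(G)_\CC\oplus K(X)_\CC^{r-1}$. For $a'\in K'$ let $J'_{a'}$ be the
corresponding solution with values in $H'$. Let $J_a^\circ$ and
$J'^{\circ}_{a'}$ be defined in the same way as $J_a$ and $J'_{a'}$, but
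with $L^\circ$ and $e^{-\sigma^\circ/z}$ as the fundamental solutions.

At $x=t=0$ the equation in $z$ on each summand of $H'$ is regular singular
up to the factor $e^{-v/z}$, where $v$ is $v_G$ or $v_j$. By the theory of
equations of level one \cite[Chapter 7]{PS}, there are unique isomorphisms
$A_\pm^\circ$ of the equations in $z$ on $\Sigma_\pm$ that are asymptotic to
$\widehat A^\circ$. On $\Sigma_+\cap\Sigma_-$ we have
\begin{equation}\label{jump}
A_+^\circ(A_-^\circ)^{-1}=1+O(e^{-c/|z|}),\qquad c>0 .
\end{equation}
Define a linear isomorphism
$\Phi=(\Phi_G,\Phi_0,\dots,\Phi_{r-2}):K'\to K(Y)_\CC$, depending on
$\alpha$, by
\[
A_+^\circ J^\circ_{\Phi a'}=J'^{\circ}_{a'} .
\]

\begin{proposition}\label{prop:sector}
The map $\sigma$ and the quantum cohomology of $Y$ are convergent. For
$(x,t)$ near $(0,0)$ there is a holomorphic map $A_+(x,t,z)$, defined for
small $z\in\Sigma_+$ and asymptotic to $\widehat A$, such that
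\[
A_+\,J_{\Phi a'}(t+\omega\log x,z)=J'_{a'}(\sigma+\omega\log x,z),
\qquad a'\in K',\quad x\neq0 .
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:ir} a) and \eqref{P-ode}, the series
$R=(P')^{-1}\widehat AP$ is independent of $t$ and satisfies
$zx\partial_xR=R\omega-\omega R$. As $\omega$ is nilpotent, $R$ is also
independent of $x$. We obtain
\begin{equation}\label{formal}
\widehat A\,P=P'\widehat A^\circ,\qquad
\widehat A^\circ\omega=\omega\widehat A^\circ .
\end{equation}
For every constant $c$, the operator $e^{c\omega/z}$ is a meromorphic
automorphism of both equations at $x=t=0$. The uniqueness of $A_\pm^\circ$
therefore gives $A_\pm^\circ\omega=\omega A_\pm^\circ$.

We now construct an analytic version of \eqref{formal}, using
$y=(x,\sigma-\sigma^\circ)$ as coordinates. Put $B_\pm=P'A_\pm^\circ$. By
\eqref{jump} and Lemma \ref{le:growth},
\[
B_+B_-^{-1}=1+O(e^{-c/(2|z|)})
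\]
on $\Sigma_+\cap\Sigma_-$, uniformly for small $y$. We apply the
Malgrange--Sibuya theorem with parameters (see \cite[Chapter 6]{Si} and
\cite[Section II.6]{Sa}). After shrinking the sectors slightly, it gives
$B_+B_-^{-1}=T_+T_-^{-1}$, where $T_\pm(y,z)$ are holomorphic on
$\Sigma_\pm$ and have a common invertible asymptotic expansion, uniformly in
$y$. The maps $T_\pm(0,z)^{-1}A_\pm^\circ$ glue to an invertible holomorphic
germ at $z=0$. Multiplying by it, we may assume $T_\pm(0,z)=A_\pm^\circ$.

The maps $T_\pm^{-1}B_\pm$ glue to a holomorphic function on a punctured
disk, which equals $1$ for $y=0$. For small $y$ it has a Birkhoff
factorization $B_0B_\infty$, holomorphic in $y$. Here $B_0$ is invertible on
the disk, $B_\infty$ is invertible on $\PP^1\setminus\{0\}$, and
$B_\infty(y,\infty)=1$. With $A_\pm=T_\pm B_0$ we have
\begin{equation}\label{analytic}
A_\pm B_\infty=P'A_\pm^\circ .
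\end{equation}
This shows that the Taylor coefficients of $B_\infty$ in $y$ have moderate
growth at $z=0$, so they are polynomials in $z^{-1}$. Let $\widehat A_1$ be
the asymptotic expansion of $A_\pm$. Comparing \eqref{formal} and
\eqref{analytic} gives $\widehat A^{-1}\widehat A_1=PB_\infty^{-1}$. The
left side contains no negative powers of $z$, and the right side is
$1+O(z^{-1})$. Hence $\widehat A_1=\widehat A$ and $P=B_\infty$.

Thus $P$ converges as a series in $y$. The coefficient of $z^{-1}$ in
$P(1)$ is $-t$, so $t$ is a holomorphic function of $y$. By the inverse
function theorem $\sigma(x,t)$ converges. The structure constants converge
by \eqref{P-ode}, and Lemma \ref{le:conv} applies. Finally,
\[
A_+J_{\Phi a'}=A_+P\,x^{-\omega/z}J^\circ_{\Phi a'}
=P'x^{-\omega/z}A_+^\circ J^\circ_{\Phi a'}
=P'x^{-\omega/z}J'^{\circ}_{a'}=J'_{a'} .\qedhere
\]
\end{proof}

\subsection{Mellin--Barnes integrals}\label{sec:mb}

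It remains to compute the constant map $\Phi$. We put
$\arg\zeta_j=-\pi(2j+1)/(r-1)$.

\begin{proposition}\label{prop:Phi}
Let $\alpha$ be a general phase.
\begin{enumerate}
\item[a)] If $|\alpha|<\frac\pi{r-1}$, then $\Phi_G=\varphi^*$.
\item[b)] If $|\alpha-\arg\zeta_j|<\frac\pi2$, then $\Phi_j$ is a scalar
multiple of the map $b\mapsto\kappa_*(\pi^*b\otimes\O(j))$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a\in K(Y)_\CC$ consider the $H^*(G)$-valued function
\[
Z_a(z)=(2\pi)^{n/2}z^{-c_1(G)}z^{-\theta}\varphi_*J_a^\circ(z).
\]
We first show that the behaviour of $Z_a$ on $\Sigma_+$ determines
$\Phi^{-1}a$. The map $\varphi_*\widehat A^\circ(z)^{-1}$ is adjoint to
$\widehat A^\circ(-z)\varphi^*$. Using parts b) and c) of Theorem
\ref{thm:ir} and $c_1(X)=\iota^*c_1(G)-c_1(\N)$, we get on $\Sigma_+$
\begin{align}
Z_{\Phi_Gg}&=\Gh_G\Ch(g)+O(z^{1/2}),\label{asG}\\
Z_{\Phi_jb}&=c'_j\,z^{r/2}e^{-v_j/z}
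\Big(\iota_*\big((\zeta_j/z)^{c_1(\N)}\,\Gh_X\Ch(b)\big)+O(z^{1/2})\Big),
\label{asj}
\end{align}
with $c_j'\neq0$. Since $\iota_*$ is injective, the leading term in the
bracket is a nonzero polynomial in $\log z$ when $b\neq0$.

Let $v$ be one of $v_G,v_0,\dots,v_{r-2}$ and suppose that $e^{v/z}Z_a$ has
moderate growth on $\Sigma_+$. Then only the component of $\Phi^{-1}a$
belonging to $v$ can be nonzero. Indeed, the opening of $\Sigma_+$ exceeds
$\pi$, so each of the other exponentials dominates $e^{-v/z}$ on some
subsector. On a general ray in that subsector all the exponentials have
different growth rates, so no cancellation is possible.

Next we compute $Z_a$ directly. Let $p=c_1(\O(1))$ and let
$\delta_1,\dots,\delta_r$ be the Chern roots of $\N$. The curves counted by
$L^\circ$ lie in the fibres of $\pi$. Their contribution is given by the
equivariant mirror theorem for $\O_{\PP^{r-1}}(-1)$ with the $\delta_i$ as
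equivariant parameters (see \cite{Gi} and \cite{SS}):
\[
L^\circ(z)^{-1}1=\sum_{d\ge0}\mathcal J_d(z),\qquad \mathcal J_0=1,\qquad
\mathcal J_d(z)=\kappa_*\frac{\prod_{m=1}^{d-1}(-p-mz)}
{\prod_{m=1}^d\prod_i(p+\delta_i+mz)}\quad(d\ge1).
\]
Put $q=z^{1-r}$. We have $c_1(Y)=\varphi^*c_1(G)-(r-1)[F]$. Since $L^\circ$
is $H^*(G)$-linear and $L^\circ(z)^T=L^\circ(-z)^{-1}$, homogeneity gives
\begin{equation}\label{Z}
Z_a=\sum_{d\ge0}\varphi_*\Big(q^{d+[F]}\,\Gh_Y\Ch(a)\,\mathcal J_d(-1)\Big).
\end{equation}
To evaluate this sum we use
\[
\kappa^*\Gh_Y=\Gh_X\,\Gamma(1-p)\prod_i\Gamma(1+p+\delta_i),\qquad
\pi_*h(p)=\Res_{s=0}\frac{h(s)}{\prod_i(s+\delta_i)} .
\]
Here and below, functions are expanded in the nilpotent classes $\delta_i$
before residues are taken. Put
\[
f(s)=q^{-s}\,\Gamma(-s)\prod_{i=1}^r\Gamma(s+\delta_i).
\]

a) Let $a=\varphi^*g$. For $d\ge1$ the $d$-th term of \eqref{Z} equals
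$\Ch(g)\,\iota_*(\Gh_X\Res_{s=-d}f)$. For $d=0$ we claim that
\begin{equation}\label{d0}
\varphi_*\big(q^{[F]}\Gh_Y\big)=\Gh_G+\iota_*\big(\Gh_X\Res_{s=0}f\big).
\end{equation}
Let $\mathcal G$ be the blowup of $G\times\PP^1$ along $X\times\{0\}$, with
exceptional divisor $\mathcal F$. Let $\CC^*$ act on $\PP^1$ with tangent
weight $-s$ at $0$. The fixed components of $\mathcal G$ are $G$, $X$ and
$Y$. By localization, the equivariant pushforward of
$q^{[\mathcal F]}\Gh_{\mathcal G}$ to $G$ is
\[
\Gh_G\,\Gamma(s)+\iota_*\big(\Gh_Xf(s)\big)
+\varphi_*\big(q^{[F]}\Gh_Y\,\Gamma(-s-[F])\big).
\]
It has no pole at $s=0$, and the vanishing of its residue is \eqref{d0}.
Summing over $d$, we obtain
\[
Z_{\varphi^*g}=\Ch(g)\Big(\Gh_G+\iota_*\Big(\frac{\Gh_X}{2\pi\ii}
\int_{1/2-\ii\infty}^{1/2+\ii\infty}f(s)\,ds\Big)\Big).
\]
By Stirling's formula the integral converges for
$|\arg q|<(r+1)\frac\pi2$, that is, for
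$|\arg z|<\frac\pi2+\frac\pi{r-1}$. It is $O(|q|^{-1/2})$ on closed
subsectors, and $\Sigma_+$ may be taken inside one of them. Hence
$Z_{\varphi^*g}\to\Gh_G\Ch(g)$ on $\Sigma_+$. By the first part of the proof
and \eqref{asG}, we get $\varphi^*g=\Phi_Gg$.

b) Let $a=\kappa_*(\pi^*b\otimes\O(j))$. The Riemann--Roch theorem gives
\[
\Ch(a)=\kappa_*\Big(\Ch(b)\,e^{2\pi\ii jp}\,\frac{1-e^{2\pi\ii p}}{-p}\Big).
\]
So for every $d\ge0$ the $d$-th term of \eqref{Z} is
\[
\iota_*\Big(\Gh_X\Ch(b)\Res_{s=-d}f(s)\,e^{2\pi\ii js}(1-e^{2\pi\ii s})\Big).
\]
We have $\Gamma(-s)(1-e^{2\pi\ii s})=2\pi\ii\,e^{\pi\ii s}/\Gamma(1+s)$.
With $w=\zeta_j/z$ this yields
\[
Z_a=2\pi\ii\,\iota_*\Big(\Gh_X\Ch(b)\sum_{d\ge0}\Res_{s=-d}
\frac{\prod_i\Gamma(s+\delta_i)}{\Gamma(1+s)}\,w^{-(r-1)s}\Big).
\]
The sum is Meijer's function $G^{r,0}_{1,r}(w^{r-1})$ with upper parameter
$1$ and lower parameters $\delta_i$. By Barnes' asymptotic formula
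\cite[Section 5.7]{Lu}, it is a nonzero constant times
\[
e^{-(r-1)w}\,w^{\delta_1+\dots+\delta_r-r/2}\,\big(1+O(w^{-1})\big),
\qquad w\to\infty,\quad|\arg w|\le\pi .
\]
The formula is locally uniform in the $\delta_i$, so it holds for nilpotent
values too. By the assumption on $\alpha$, we may take $\Sigma_+$ inside the
range $|\arg w|\le\pi$. Since $(r-1)w=v_j/z$, comparison with \eqref{asj}
gives $a=c\,\Phi_jb$ for a constant $c\neq0$ independent of $b$.
\end{proof}

\subsection{Stokes bases of the blowup}

\begin{proposition}\label{prop:blowup}
The quantum cohomology of $Y$ is convergent and semisimple.
\begin{enumerate}
\item[a)] There are Stokes bases $(g_k)$ of $G$ and $(b_i)$ of $X$ such that
all the vectors $\varphi^*g_k$ and $\kappa_*\pi^*b_i$ belong to one Stokes
basis of $Y$. We have
\begin{equation}\label{block}
\chi(\varphi^*g_k,\kappa_*\pi^*b_i)=\chi(\iota^*g_k,b_i),\qquad
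\chi(\kappa_*\pi^*b_i,\varphi^*g_k)=0 .
\end{equation}
\item[b)] If $G$ and $X$ are $\Gamma$-integral, then so is $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a general phase $\alpha$. The value of $A_+$ at $z=0$ is an isometry
$H\to H'$ which intertwines the operators $E\bullet$. So for small $(x,t)$
the eigenvalues for $Y$ form $r$ small clusters around
$v_G,v_0,\dots,v_{r-2}$. Each cluster consists of the eigenvalues for one
summand of $H'$. The map $(x,t)\mapsto\sigma+\omega\log x$ is open. Hence we
can choose $(x,t)$ so that all the eigenvalues are distinct and $\alpha$ is
admissible. In particular, the quantum cohomology of $Y$ is semisimple.

By Proposition \ref{prop:sector}, $\Phi$ sends the union of the Stokes bases
of the summands to a Stokes basis of $Y$. The map
$b\mapsto\kappa_*(\pi^*b\otimes\O(j))$ preserves $\chi$, and every member of
a Stokes basis has $\chi(b,b)=1$. Therefore the scalar in Proposition
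\ref{prop:Phi} b) is $\pm1$.

a) Take $\alpha$ slightly larger than $-\frac\pi{r-1}=\arg\zeta_0$. Then
both parts of Proposition \ref{prop:Phi} apply, with $j=0$. The formulas
\eqref{block} follow by adjunction from $R\pi_*\O=\O$ and $R\pi_*\O(-1)=0$.

b) Choose general phases $\alpha_G$ close to $0$ and $\alpha_j$ close to
$\arg\zeta_j$, and then a point $(x,t)$ as above which works for all of
them. From each eigenvalue draw the ray with the phase assigned to its
cluster. No $v_j$ lies on the positive real axis. So the rays are disjoint
if the phases are close enough to these values and the clusters are small
enough. By (R2) and Proposition \ref{prop:Phi}, the reflection vectors
attached to the rays have the form $\pm\varphi^*g$ with $g\in\R_G$, or
$\pm\kappa_*(\pi^*b\otimes\O(j))$ with $b\in\R_X$. All of them lie in
$K(Y)$. The simple loops along the rays generate the fundamental group of
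the complement of the eigenvalues. Hence the corresponding reflections
generate $W_Y$, and every reflection vector is in the $W_Y$-orbit of one of
these vectors. It follows that $\R_Y\subset K(Y)$.
\end{proof}

\section{Dubrovin conjecture}

\subsection{Integral Stokes matrices}

By the {\em graph} of a Stokes basis we mean the graph in which $b_i$ and
$b_j$ are joined when $(b_i|b_j)\neq0$. Mutations preserve its
connectedness.

\begin{lemma}\label{le:grass}
a) If $K(X)$ is spanned by algebraic classes, then $X$ has a closed
embedding $\iota$ of codimension at least $2$ into a product of
Grassmannians $G$ such that $\iota^*:K(G)\to K(X)$ is surjective.

b) A product of Grassmannians has convergent semisimple quantum cohomology.
It is $\Gamma$-integral, and the graphs of its Stokes bases are connected.
\end{lemma}

\begin{proof}
a) Choose vector bundles $V_1,\dots,V_l$ which span $K(X)$, an embedding of
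$X$ of codimension at least $2$ in a projective space, and an integer $m$
such that all $V_i(m)$ are globally generated. Each $V_i(m)$ defines a map
to a Grassmannian. Let $\iota$ be the product of these maps and the
projective embedding. The image of $\iota^*$ is a subring containing
$\O(-m)$ and $V_i(m)$, so it contains every $V_i$.

b) The small quantum cohomology is semisimple. By Cotti's theorem \cite{Co},
the potential converges near a semisimple point of $H^2$, and we apply Lemma
\ref{le:conv} with $\omega=0$. By \cite[Section 6]{GGI}, the Stokes bases of
a Grassmannian are mutations of the classes of Kapranov's collection. The
graph of that collection is connected, because $\O$ is joined to every other
member. Both properties pass to exterior products of Stokes bases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, a)$\,\Leftrightarrow\,$b)]
By Lemma \ref{le:grass}, the results of Section \ref{sec:blowup} apply. In
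particular, the quantum cohomology of $Y$ is convergent and semisimple. If
a) holds, then $Y$ is $\Gamma$-integral by Proposition \ref{prop:blowup} b),
so its Stokes matrix is integral.

Suppose that b) holds, and take $(g_k)$ and $(b_i)$ as in Proposition
\ref{prop:blowup} a). By \eqref{block} the numbers $\chi(\iota^*g_k,b_i)$
are entries of a Stokes matrix of $Y$, so they are integers. The $g_k$ form
a $\ZZ$-basis of $K(G)$, and $\iota^*$ is surjective. Hence
$\chi(a,b_i)\in\ZZ$ for every $a\in K(X)$. Since $\chi$ is unimodular,
$b_i\in K(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The Gram matrix of the $N$ classes $[E_i]$ has determinant $1$, so they form
a basis of $K(X)$. Thus Theorem \ref{thm:main} applies to $X$. The assumed
conjecture for $Y$ gives condition b), so $X$ is $\Gamma$-integral. Now
$([E_i])$ and $(b_i)$ are two bases of $K(X)$ with the same Gram matrix, and
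$h$ is the map sending the first to the second.
\end{proof}

\subsection{Discrete monodromy groups}

Recall that $S$ is the blowup of $\PP^2$ at a point. Let $e\in K(S)$ be the
class of the structure sheaf of the exceptional curve, and let $o\in K(S)$
be the class of a point. By Proposition \ref{prop:blowup}, the surface $S$
is $\Gamma$-integral and $e$ belongs to one of its Stokes bases. We have
\begin{equation}\label{eo}
\chi(e,e)=1,\qquad\chi(e,o)=\chi(o,e)=\chi(o,o)=0 .
\end{equation}
The role of the factor $S$ is to supply a group of translations normalized
by $W_Y$.

\begin{lemma}\label{le:cryst}
Suppose that the Stokes matrix of $Y$ is real and that $W_{Y\times S}$ is
discrete. Then for all $\beta_0,\dots,\beta_l\in\R_Y$ the number
\[
\gamma=(\beta_0|\beta_1)(\beta_1|\beta_2)\cdots(\beta_l|\beta_0)
\]
is an integer.
\end{lemma}

\begin{proof}
For $v\in K(Y)_\CC$ put $\widetilde v=v\boxtimes e$, and put
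$\epsilon=\beta_0\boxtimes o$. By \eqref{eo},
\[
(\widetilde v|\widetilde w)=(v|w),\qquad
(\epsilon|\widetilde v)=(\epsilon|\epsilon)=0 .
\]
If $\beta$ belongs to a Stokes basis of $Y$, then $\widetilde\beta$ is a
reflection vector of $Y\times S$. By the first identity, the same holds for
all $\beta\in\R_Y$. Tensoring with a line bundle of degree $1$ on the
exceptional curve sends $e$ to $e+o$. So $\widetilde\beta_0+\epsilon$ is a
reflection vector as well.

Consider the Eichler transformations of $K(Y\times S)_\CC$,
\[
T_v(a)=a+(a|\widetilde v)\,\epsilon-(a|\epsilon)\,\widetilde v
-\tfrac12(v|v)(a|\epsilon)\,\epsilon .
\]
A direct computation gives
\[
T_vT_w=T_{v+w},\qquad
s_{\widetilde\beta}\,T_v\,s_{\widetilde\beta}=T_{s_\beta v},\qquad
T_{\beta_0}=s_{\widetilde\beta_0+\epsilon}\,s_{\widetilde\beta_0}.
\]
Therefore $\Lambda=\{v\mid T_v\in W_{Y\times S}\}$ is a $W_Y$-invariant
additive group containing $\beta_0$. If $v\in\Lambda$ and $\beta\in\R_Y$,
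then $(v|\beta)\beta=v-s_\beta v$ lies in $\Lambda$. We apply this with
$\beta=\beta_1,\dots,\beta_l,\beta_0$ in turn. It shows that the group
$\Lambda_0=\{c\in\CC\mid c\beta_0\in\Lambda\}$ is stable under
multiplication by $\gamma$. Hence $\Lambda_0\supset\ZZ[\gamma]$.

The homomorphism $c\mapsto T_{c\beta_0}$ is continuous. It is injective,
because $T_{c\beta_0}(\widetilde\beta_0)=\widetilde\beta_0+2c\,\epsilon$. So
$\Lambda_0$ is discrete. Finally, $\gamma$ is real, and the only discrete
subring of $\RR$ containing $1$ is $\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main},
b)$\,\Rightarrow\,$c)$\,\Rightarrow\,$a)]
If b) holds, then the Stokes matrix of $Y\times S$ is integral. The group
$W_{Y\times S}$ then preserves the $\ZZ$-span of a Stokes basis, so it is
discrete.

Suppose that c) holds. Take $(g_k)$ and $(b_i)$ as in Proposition
\ref{prop:blowup} a), fix $b=b_i$, and put
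\[
m_k=(\varphi^*g_k|\kappa_*\pi^*b)=\chi(\iota^*g_k,b).
\]
Lemma \ref{le:cryst} with $l=1$ gives $m_k^2\in\ZZ$. Any two vectors $g_k$
and $g_{k'}$ are connected by a path in the graph of $(g_k)$, and the
pairings along this path are nonzero integers. Pull the path back to $Y$ and
close it up through $\kappa_*\pi^*b$. Lemma \ref{le:cryst} now gives
$m_km_{k'}\in\QQ$. So all $m_k$ are rational multiples of a single real
number.

The classes $\iota^*g_k$ span $K(X)$. It follows that $b=c\,b'$, where
$c\in\RR$ and $b'$ is a primitive vector of $K(X)$. By unimodularity
$\chi(a,b')=1$ for some $a\in K(X)$. Hence $c=\chi(a,b)$ is an integral
linear combination of the $m_k$, and so it is an algebraic integer. On the
other hand,
\[
c^2\,\chi(b',b')=\chi(b,b)=1 .
\]
Thus $c^2$ is both an algebraic integer and the reciprocal of an integer.
Since $c$ is real, $c=\pm1$ and $b\in K(X)$.
\end{proof}

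\subsection{Exceptional objects and reflection vectors}

We conclude with the proof of Theorem \ref{thm:mx}. On
$\PP^1\times\PP^1$ consider an extension
\begin{equation}\label{ext}
0\to\O(1,-1)\to V\to\O(-1,1)\to0
\end{equation}
whose class in $H^1(\O(2,-2))\cong H^0(\PP^1,\O(2))$ has two simple zeros.
Let $X=\PP(V)$ be the bundle of lines in $V$.

\begin{lemma}\label{le:example}
a) The quantum cohomology of $X$ is convergent and semisimple, and $X$ is
$\Gamma$-integral.

b) We have $(a|b)\in2\ZZ$ for all $a,b\in K(X)$.

c) There is a smooth rational curve $C\subset X$ with normal bundle
$\O(-1)^{\oplus2}$ on which $\O(0,1)$ has degree $1$.
\end{lemma}

\begin{proof}
a) Scaling the extension class deforms $X$ to the toric variety
$\PP(\O(1,-1)\oplus\O(-1,1))$, which is weak Fano. The three properties are
invariant under deformation. For projective toric manifolds, convergence and
semisimplicity are proved in \cite{Ir07}. In the weak Fano case the Stokes
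bases are given by the Lefschetz thimbles of the mirror, and these lie in
the Gamma lattice by \cite[Theorem 4.11]{Ir09} (see also
\cite[Section 7]{Ir20}).

b) We compute in the ring $K(X)/2K(X)$. Since $\O(2,0)=2\O(1,0)-1$, we have
$\O(2,0)\equiv1$, and likewise $\O(0,2)\equiv1$. Hence $V\equiv0$. Let $\xi$
be the relative $\O(1)$. The relation $\xi^2-V\xi+1=0$ gives
$\xi^2\equiv1$. Therefore $K_X=\xi^{-2}\O(-2,-2)\equiv1$. By Serre duality
$(a|b)=\chi(a,b-b\otimes K_X)$, and this is even.

c) Let $p$ be a zero of the extension class and put
$\ell=\{p\}\times\PP^1$. Then $V|_\ell=\O(-1)\oplus\O(1)$. Let $C$ be the
section over $\ell$ given by the subbundle $\O(1)$. Its normal bundle in $X$
is an extension of $\O$ by $\O(-2)$. A nonzero section of the normal bundle
would extend the subbundle to the first order neighbourhood of $\ell$, and
this would split \eqref{ext} there. That is impossible, because the zero is
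simple. A bundle of rank $2$ and degree $-2$ on $\PP^1$ without sections is
$\O(-1)^{\oplus2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mx}]
By Orlov's theorem \cite{Or}, the eight line bundles
$\xi^{i}\otimes\O(j,k)$ with $i,j,k\in\{0,1\}$ form a full exceptional
collection $\mathcal B$. By Lemma \ref{le:example} c), the sheaf $\O_C$ is
spherical. The inverse of its twist functor \cite{ST} is an autoequivalence
which sends $\O_X$ to $\mathcal I_C$. So $\mathcal I_C$ also belongs to a
full exceptional collection.

By Lemma \ref{le:example} a) and b), the group $W_X$ preserves $K(X)$ and
acts trivially on $K(X)/2K(X)$. Since $\R_X$ is the union of the orbits of
eight vectors, its image in $K(X)/2K(X)$ has at most eight elements. Suppose
that $[\O_X]\in\R_X$. Then every line bundle is a reflection vector by (R3).
So every reflection vector is congruent modulo $2$ to a member of
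$\mathcal B$.

For two different members of $\mathcal B$, one of the two Euler pairings
vanishes and their sum is even. Thus $\mathcal B$ is orthonormal modulo $2$.
It follows that for each $\beta\in\R_X$ the number $\chi(\mathcal L,\beta)$
is odd for exactly one $\mathcal L\in\mathcal B$. On the other hand,
\[
\chi(\mathcal L,\mathcal I_C)=\chi(\mathcal L,\O_X)-1+\deg\mathcal L|_C .
\]
This is odd exactly when $\mathcal L\neq\O_X$ and $\deg\mathcal L|_C$ is
even. Since $\O(0,1)$ has degree $1$ on $C$, there are three such
$\mathcal L\in\mathcal B$. Therefore $[\mathcal I_C]\notin\R_X$.
\end{proof}

\end{document}
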